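\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\dv}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Om}{\boldsymbol{\Omega}}
\newcommand{\Sg}{\boldsymbol{\Sigma}}
\allowdisplaybreaks

\begin{document}

\title{An Elementary Solution of the Vector Gaussian CEO Problem Under Logarithmic Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of U\u{g}ur, Estella Aguerri and Zaidi that determines the rate-distortion region of the vector Gaussian Chief Executive Officer (CEO) problem under logarithmic loss. The converse works directly with the messages of a code. It uses no auxiliary random variables, no discretization and no de Bruijn identity. Beyond textbook properties of entropy, it needs only the derivative of a Gaussian integral and one integration by parts on the real line. For the direct part, a minimality argument shows that every point of the region is reached by one Berger-Tung code with Gaussian test channels, without time-sharing. The region of the quadratic problem with a determinant constraint follows in a few lines.
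\end{abstract}

\section{Introduction}

In the vector Gaussian CEO problem, $K$ agents observe a Gaussian vector $\dv X$ through independent Gaussian channels. Each sends a message of limited rate to a decoder, which must estimate $\dv X$. For quadratic distortion, the scalar case was solved by Oohama~\cite{O05} and by Prabhakaran \textit{et al.}~\cite{PTR04}. For vector sources, see the outer bounds of~\cite{EU14,WC14} and the solution under a trace constraint in~\cite{XW16}.

This paper concerns logarithmic loss, under which the decoder announces a probability density $\hat x$ and pays
\begin{equation*}
d(x,\hat x)=\log\frac{1}{\hat x(x)}
\end{equation*}
when the source takes the value $x$. Courtade and Weissman~\cite{CW14} found the rate-distortion region for discrete sources. U\u{g}ur, Estella Aguerri and Zaidi~\cite{UEZ18,UEZ20} found it for vector Gaussian sources. Their proof starts from the single-letter region of~\cite{CW14} and carries it to continuous alphabets by discretization. It then optimizes over the auxiliary variables by the method of Ekrem and Ulukus~\cite{EU14}. That step invokes a matrix inequality between entropy and Fisher information, and an identity between Fisher information and minimum mean square error (MMSE). The treatments of related models in~\cite{ZXYC16,Z21} use the same method.

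Our contribution is a proof of the same theorem that imports none of these results. It rests on two observations.

First, the messages of a code are easier to handle than general auxiliary variables. They take finitely many values, so the posterior density of the source block is a Gaussian density times a product of Gaussian integrals. Its logarithmic gradient is explicit, with one orthogonal term per agent. After a linear change of variables, a one-dimensional inequality applied to each coordinate gives the converse.

Second, among the matrices that certify that a point lies in the region, those of least total trace satisfy the Berger-Tung conditions. This replaces the analysis of extreme points and the time-sharing of~\cite{CW14,UEZ18}.

Several ingredients are borrowed. The entropy chain~\eqref{eq:chain} is that of~\cite{O05,PTR04,CW14}, and defining the matrices $\Om_k$ through an MMSE follows~\cite{EU14,UEZ18}. Lemma~\ref{lem:ls} is the inequality of Stam~\cite{S59} and Gross~\cite{G75}, and the proof we give is the one-dimensional case of Cordero-Erausquin's transport argument~\cite{C02}. Its use on a posterior density yields an instance of Efroimovich's inequality~\cite{E79}, as explained by Aras \textit{et al.}~\cite{ALPC19}. Lemma~\ref{lem:bt} is the Berger-Tung bound~\cite{B78,T78}, for which we include a proof by the method of Yassaee, Aref and Gohari~\cite{YAG13}.

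\textit{Notation:} Logarithms are natural, $|\cdot|$ is the determinant, and $\dagger$ is the conjugate transpose. We write $\mc K=\{1,\ldots,K\}$ and, for $\mc S\subseteq\mc K$, $\mc S^c=\mc K\setminus\mc S$, $J_{\mc S}=(J_k)_{k\in\mc S}$ and $R(\mc S)=\sum_{k\in\mc S}R_k$. Densities and gradients on $\mathbb C^m$ are those of $\mathbb R^{2m}$. Thus $\nabla_{\dv x}\|\dv y-\dv H\dv x\|^2=-2\dv H^\dagger(\dv y-\dv H\dv x)$. We use the maximum-entropy bound $h(\dv Z)\le\log|\pi e\,\E[\dv Z\dv Z^\dagger]|$, which holds for every complex random vector of finite power.

\section{Problem Formulation}

Let $\dv X\sim\mc{CN}(\dv 0,\Sg_{\dv x})$ take values in $\mathbb C^{n_x}$, and let
\begin{equation*}
\dv Y_k=\dv H_k\dv X+\dv N_k,\qquad k\in\mc K,
\end{equation*}
where $\dv H_k\in\mathbb C^{n_k\times n_x}$ is arbitrary and $\dv N_k\sim\mc{CN}(\dv 0,\Sg_k)$. The vectors $\dv X,\dv N_1,\ldots,\dv N_K$ are independent, with positive definite covariances. A superscript $n$ denotes $n$ independent copies.

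\begin{definition}
A code of blocklength $n$ consists of messages $J_k=\phi_k(\dv Y_k^n)\in\{1,\ldots,M_k\}$, $k\in\mc K$, and a density $q(\cdot|j_{\mc K})$ on $\mathbb C^{n\times n_x}$ for each message tuple $j_{\mc K}$.
\end{definition}

\begin{definition}
A tuple $(R_1,\ldots,R_K,D)$ is achievable if some code has $\frac1n\log M_k\le R_k$ for all $k$, and
\begin{equation*}
\frac1n\,\E\log\frac{1}{q(\dv X^n|J_{\mc K})}\le D.
\end{equation*}
The region $\mc{RD}^\star_{\mathrm L}$ is the closure of the set of achievable tuples.
\end{definition}

For a product density $q$, the distortion is the average of the letter-wise losses. Our converse allows any $q$ and our codes use product densities, so both conventions are covered. We also allow $D<0$. The statement in~\cite{UEZ18} is the restriction of Theorem~\ref{th:main} to $D\ge0$.

\section{The CEO Problem Under Logarithmic Loss}

\subsection{Rate-Distortion Region}

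\begin{theorem}[{\cite[Theorem 1]{UEZ18}}]\label{th:main}
A tuple $(R_1,\ldots,R_K,D)$ with non-negative rates belongs to $\mc{RD}^\star_{\mathrm L}$ if and only if there are matrices $\dv 0\preceq\Om_k\preceq\Sg_k^{-1}$ such that, for every $\mc S\subseteq\mc K$,
\begin{align*}
D+R(\mc S)\ge{}&\sum_{k\in\mc S}\log\frac{1}{|\dv I-\Om_k\Sg_k|}\\
&+\log\Big|\pi e\Big(\Sg_{\dv x}^{-1}+\sum_{k\in\mc S^c}\dv H_k^\dagger\Om_k\dv H_k\Big)^{-1}\Big|.
\end{align*}
\end{theorem}

\begin{proof}
See Section~\ref{sec:conv} for the converse and Section~\ref{sec:direct} for the direct part.
\end{proof}

Replacing $\dv Y_k$, $\dv H_k$ and $\Om_k$ by $\Sg_k^{-1/2}\dv Y_k$, $\Sg_k^{-1/2}\dv H_k$ and $\Sg_k^{1/2}\Om_k\Sg_k^{1/2}$ changes neither the problem nor the formula. \emph{From now on we assume $\Sg_k=\dv I$.} For $\Om=(\Om_1,\ldots,\Om_K)$ with $\dv 0\preceq\Om_k\preceq\dv I$, put
\begin{align*}
\dv F_{\mc A}&=\Sg_{\dv x}^{-1}+\sum_{k\in\mc A}\dv H_k^\dagger\Om_k\dv H_k,\\
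f_{\mc S}&=\sum_{k\in\mc S}\log\frac{1}{|\dv I-\Om_k|}+\log|\pi e\,\dv F_{\mc S^c}^{-1}|-R(\mc S).
\end{align*}
The inequalities of Theorem~\ref{th:main} then read
\begin{equation}\label{eq:region}
f_{\mc S}\le D\quad\text{for all }\mc S\subseteq\mc K.
\end{equation}
Each $f_{\mc S}$ is a continuous function of $\Om$ and the rates, with values in $(-\infty,+\infty]$, and $\Om$ ranges over a compact set. Hence the region in the theorem is closed. Also, for a given tuple, the $\Om$ that satisfy~\eqref{eq:region} form a compact set. On this set $\Om_k\prec\dv I$ for all $k$, because $f_{\mc K}$ is finite.

\subsection{Gaussian Test Channels Suffice Without Time-Sharing}

Given $\dv 0\preceq\Om_k\prec\dv I$, define the test channels
\begin{equation}\label{eq:test}
\dv U_k=\Om_k^{1/2}\dv Y_k+(\dv I-\Om_k)^{1/2}\dv T_k,
\end{equation}
where the $\dv T_k\sim\mc{CN}(\dv 0,\dv I)$ are independent of each other and of everything else. Then $\dv U_k$ is $\Om_k^{1/2}\dv H_k\dv X$ plus standard Gaussian noise. So $\dv X$ has conditional covariance $\dv F_{\mc A}^{-1}$ given $\dv U_{\mc A}$, and $I(\dv Y_k;\dv U_k|\dv X)=-\log|\dv I-\Om_k|$. It follows that $f_\emptyset=h(\dv X|\dv U_{\mc K})$ and
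\begin{align}
f_{\mc S}-f_\emptyset+R(\mc S)
&=I(\dv X;\dv U_{\mc S}|\dv U_{\mc S^c})+\sum_{k\in\mc S}I(\dv Y_k;\dv U_k|\dv X)\nonumber\\
&=h(\dv U_{\mc K})-h(\dv U_{\mc S^c})-\sum_{k\in\mc S}h(\dv U_k|\dv Y_k)\nonumber\\
&=I(\dv Y_{\mc S};\dv U_{\mc S}|\dv U_{\mc S^c}).\label{eq:id}
\end{align}
Since entropy is submodular, the second line gives
\begin{equation}\label{eq:super}
f_{\mc S}+f_{\mc T}\le f_{\mc S\cap\mc T}+f_{\mc S\cup\mc T}.
\end{equation}

\begin{proposition}\label{prop:min}
Let the rates be non-negative. If~\eqref{eq:region} holds for some $\Om$, then there are test channels~\eqref{eq:test} with $h(\dv X|\dv U_{\mc K})\le D$ and
\begin{equation}\label{eq:bt}
R(\mc S)\ge I(\dv Y_{\mc S};\dv U_{\mc S}|\dv U_{\mc S^c})\quad\text{for all }\mc S\subseteq\mc K.
\end{equation}
\end{proposition}

\begin{proof}
Choose $\Om$ to minimize $\sum_k\operatorname{tr}\Om_k$ subject to~\eqref{eq:region}. By~\eqref{eq:id}, it suffices to show that $f_{\mc S}\le f_\emptyset$ for all $\mc S$. If $\Om=\dv 0$, this holds because $f_{\mc S}=f_\emptyset-R(\mc S)$. So assume $\Om\ne\dv 0$.

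Call $\mc S$ \emph{tight} if $f_{\mc S}=D$. By~\eqref{eq:region} and~\eqref{eq:super}, an intersection of tight sets is tight. If $\Om_k\ne\dv 0$, some tight set omits $k$. Otherwise, multiplying $\Om_k$ by a number slightly below $1$ would lower every $f_{\mc S}$ with $k\in\mc S$ and keep the others below $D$, contradicting minimality.

Intersecting these sets gives a tight set $\mc T$ with $\Om_k=\dv 0$ for all $k\in\mc T$. Hence $f_\emptyset=f_{\mc T}+R(\mc T)\ge D\ge f_{\mc S}$ for all $\mc S$.
\end{proof}

\begin{remark}
In~\cite[Proposition 2]{UEZ18}, the region is exhausted by Gaussian test channels together with a time-sharing variable. Proposition~\ref{prop:min} shows that this variable can be dropped. The scalar quadratic analogue is in~\cite{O05}, and supermodularity is used for a similar purpose in~\cite{CW14,ZXYC16}.
\end{remark}

\section{The Quadratic Problem with a Determinant Constraint}

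Suppose now that the decoder outputs estimates $\hat{\dv X}_i$, with error matrix
\begin{equation*}
\dv D^{(n)}=\frac1n\sum_{i=1}^n\E\big[(\dv X_i-\hat{\dv X}_i)(\dv X_i-\hat{\dv X}_i)^\dagger\big].
\end{equation*}
Let $\mc{RD}^\star_{\mathrm Q}$ be the closure of the set of tuples achievable under the constraint $|\dv D^{(n)}|\le D$.

\begin{theorem}[{\cite[Theorem 2]{UEZ18}}]\label{th:det}
For $D>0$, the tuple $(R_1,\ldots,R_K,D)$ belongs to $\mc{RD}^\star_{\mathrm Q}$ if and only if $(R_1,\ldots,R_K,\log((\pi e)^{n_x}D))$ belongs to $\mc{RD}^\star_{\mathrm L}$.
\end{theorem}

\begin{proof}
See Section~\ref{sec:det}.
\end{proof}

\begin{remark}
The proof in~\cite{UEZ18} equates a conditional entropy with $\log|\pi e\,\mathrm{mmse}|$ in the presence of time-sharing. The two can differ, since $\log|\cdot|$ is strictly concave. Proposition~\ref{prop:min} makes that step unnecessary.
\end{remark}

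\section{Proofs}

\subsection{Proof of the Converse of Theorem~\ref{th:main}}\label{sec:conv}

\begin{lemma}\label{lem:ls}
Let $Z\in\mathbb R^d$ have a positive $C^1$ density $p$ that is at most a constant times a Gaussian density. Then
\begin{equation*}
h(Z)\ge\frac d2\log\pi+d-\frac14\,\E\|\nabla\log p(Z)\|^2 .
\end{equation*}
\end{lemma}

\begin{proof}
The bound on $p$ makes all entropies below finite. We may assume that the expectation is finite too.

Let $d=1$ and $s=p'/p$. Define the increasing $C^1$ function $g$ by
\begin{equation*}
\int_{-\infty}^{g(z)}\pi^{-1/2}e^{-t^2}dt=\int_{-\infty}^zp(t)\,dt .
\end{equation*}
Then $g(Z)$ is Gaussian and $p=\pi^{-1/2}e^{-g^2}g'$. Since $\log g'\le g'-1$,
\begin{equation*}
h(Z)\ge\tfrac12\log\pi+1+\E[g^2]-\E[g'].
\end{equation*}
Integration by parts gives
\begin{equation*}
\E[g']=-\E[gs]\le\E[g^2]+\tfrac14\E[s^2].
\end{equation*}
There is no boundary term, because $gp$ is integrable and therefore tends to zero along sequences going to $\pm\infty$. This proves the case $d=1$.

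In general, $h(Z)\ge\sum_l h(Z_l|(Z_m)_{m\ne l})$. The conditional density of $Z_l$ given the other coordinates satisfies the hypotheses, and its logarithmic derivative is $\partial_l\log p$. Apply the case $d=1$ to it, average, and sum over $l$.
\end{proof}

Fix a code that achieves $(R_1,\ldots,R_K,D)$, and ignore message values of probability zero. Define
\begin{equation*}
\dv W_{k,i}=\E[\dv N_{k,i}|\dv X^n,J_k],\quad
\Om_k=\frac1n\sum_{i=1}^n\E[\dv W_{k,i}\dv W_{k,i}^\dagger].
\end{equation*}
By orthogonality, the covariances of the errors $\dv N_{k,i}-\dv W_{k,i}$ average to $\dv I-\Om_k$. In particular, $\dv 0\preceq\Om_k\preceq\dv I$. We show that these matrices satisfy~\eqref{eq:region}.

\textit{Step 1: The noise.} Since $J_k$ is a function of $(\dv X^n,\dv N_k^n)$,
\begin{align}
H(J_k|\dv X^n)&=h(\dv N_k^n)-h(\dv N_k^n|\dv X^n,J_k)\nonumber\\
&\ge nn_k\log(\pi e)-\sum_{i=1}^nh(\dv N_{k,i}-\dv W_{k,i})\nonumber\\
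&\ge-n\log|\dv I-\Om_k|,\label{eq:noise}
\end{align}
where the last line uses the maximum-entropy bound and the concavity of $\log|\cdot|$.

\textit{Step 2: The source.} We claim that, for every $\mc A\subseteq\mc K$,
\begin{equation}\label{eq:source}
h(\dv X^n|J_{\mc A})\ge n\log|\pi e\,\dv F_{\mc A}^{-1}|.
\end{equation}
The messages are independent given $\dv X^n$, so $p(\dv x^n|j_{\mc A})$ is proportional to $p(\dv x^n)\prod_{k\in\mc A}P(j_k|\dv x^n)$, where
\begin{equation*}
P(j_k|\dv x^n)=\pi^{-nn_k}\int_{\phi_k^{-1}(j_k)}e^{-\sum_i\|\dv y_i-\dv H_k\dv x_i\|^2}d\dv y^n .
\end{equation*}
This Gaussian integral is positive, smooth in $\dv x^n$ and at most $1$. Hence the posterior satisfies the hypotheses of Lemma~\ref{lem:ls}. Differentiating under the integral sign gives $\nabla_{\dv x_i}\log P(J_k|\dv X^n)=2\dv H_k^\dagger\dv W_{k,i}$. Therefore $\nabla_{\dv x_i}\log p(\dv X^n|J_{\mc A})=-2\dv V_i$, with
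\begin{equation*}
\dv V_i=\Sg_{\dv x}^{-1}\dv X_i-\sum_{k\in\mc A}\dv H_k^\dagger\dv W_{k,i}.
\end{equation*}
Given $\dv X^n$, the vectors $\dv W_{k,i}$, $k\in\mc A$, are independent and have mean zero. All cross terms thus vanish, and
\begin{equation}\label{eq:cov}
\frac1n\sum_{i=1}^n\E[\dv V_i\dv V_i^\dagger]=\dv F_{\mc A}.
\end{equation}
Put $\dv Z_i=\dv F_{\mc A}^{1/2}\dv X_i$. The logarithmic gradient of the posterior of $\dv Z^n$ has blocks $-2\dv F_{\mc A}^{-1/2}\dv V_i$. By~\eqref{eq:cov}, its expected squared norm is $4nn_x$. Apply Lemma~\ref{lem:ls} with $d=2nn_x$ for each value of $J_{\mc A}$, and average:
\begin{equation*}
h(\dv Z^n|J_{\mc A})\ge nn_x\log\pi+2nn_x-nn_x=nn_x\log(\pi e).
\end{equation*}
As $h(\dv Z^n|J_{\mc A})=h(\dv X^n|J_{\mc A})+n\log|\dv F_{\mc A}|$, this is~\eqref{eq:source}.

\textit{Step 3: The rates.} Non-negativity of relative entropy gives $h(\dv X^n|J_{\mc K})\le nD$. Using again that the messages are independent given $\dv X^n$,
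\begin{align}
nR(\mc S)&\ge H(J_{\mc S}|J_{\mc S^c})\nonumber\\
&=I(\dv X^n;J_{\mc S}|J_{\mc S^c})+\sum_{k\in\mc S}H(J_k|\dv X^n)\nonumber\\
&\ge h(\dv X^n|J_{\mc S^c})-nD+\sum_{k\in\mc S}H(J_k|\dv X^n).\label{eq:chain}
\end{align}
Substituting~\eqref{eq:noise} and~\eqref{eq:source} yields $f_{\mc S}\le D$. Since the region in the theorem is closed, it contains $\mc{RD}^\star_{\mathrm L}$. \qed

\subsection{Proof of the Direct Part of Theorem~\ref{th:main}}\label{sec:direct}

We use the classical Berger-Tung bound for a quadratic distortion, in the following form. A proof is included in Section~\ref{sec:bt}.

\begin{lemma}[\cite{B78,T78}]\label{lem:bt}
Let the test channels~\eqref{eq:test} satisfy~\eqref{eq:bt}, and put $\dv F=\dv F_{\mc K}$. For every $\epsilon>0$ there are a blocklength $n$, encoders with $\frac1n\log M_k\le R_k+\epsilon$, and estimates $\hat{\dv X}^n$ computed from $J_{\mc K}$, such that $\operatorname{tr}(\dv F\dv D^{(n)})\le n_x+\epsilon$.
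\end{lemma}

Suppose that~\eqref{eq:region} holds. Take the test channels of Proposition~\ref{prop:min} and the code of Lemma~\ref{lem:bt}. Let the decoder announce the product of the densities $\mc{CN}(\hat{\dv X}_i,\dv F^{-1})$. Its expected loss is
\begin{equation*}
\log|\pi\dv F^{-1}|+\operatorname{tr}(\dv F\dv D^{(n)})\le\log|\pi e\,\dv F^{-1}|+\epsilon\le D+\epsilon .
\end{equation*}
Letting $\epsilon\to0$ completes the proof of Theorem~\ref{th:main}. \qed

\subsection{Proof of Theorem~\ref{th:det}}\label{sec:det}

Given a quadratic code, announce the product of the densities $\mc{CN}(\hat{\dv X}_i,\dv D^{(n)})$. Here $\dv D^{(n)}\succ\dv 0$, because $\dv X_i$ has a density and $\hat{\dv X}_i$ takes finitely many values. The expected loss is $\log|\pi e\,\dv D^{(n)}|$, which proves one implication.

For the other, Theorem~\ref{th:main} and Proposition~\ref{prop:min} give test channels that satisfy~\eqref{eq:bt} and $|\dv F^{-1}|\le D$. By the arithmetic-geometric mean inequality, the code of Lemma~\ref{lem:bt} has $|\dv F\dv D^{(n)}|\le(1+\epsilon/n_x)^{n_x}$. Let $\epsilon\to0$. \qed

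\subsection{Proof of Lemma~\ref{lem:bt}}\label{sec:bt}

We follow~\cite{YAG13}. Lower-case letters denote blocks of length $n$, and $p$ denotes the densities of the i.i.d.\ law given by~\eqref{eq:test}. Let $\delta=\epsilon/4$ and
\begin{gather*}
L_k=\lceil e^{n(I(\dv Y_k;\dv U_k)+\delta)}\rceil,\qquad M_k=\lceil e^{n(R_k+2\delta)}\rceil,\\
a_k=\frac{p(u_k|y_k)}{p(u_k)},\qquad b_{\mc A}=\frac{p(u_{\mc A})}{\prod_{k\in\mc A}p(u_k)},\qquad b_\emptyset=1.
\end{gather*}
Put $\rho(x)=\frac1n\sum_i\dv x_i^\dagger\dv F\dv x_i$ and fix $c>\E[\dv X^\dagger\dv F\dv X]$. Let $\hat x(u_{\mc K})$ be the conditional mean $\E[\dv X^n|\dv U^n_{\mc K}=u_{\mc K}]$, replaced by zero if $\rho$ of it exceeds $c$. Let $G$ be the event $\rho(x-\hat x(u_{\mc K}))\le n_x+\delta$. Under the i.i.d.\ law, $\Pr(G)\to1$ by the law of large numbers.

\textit{The code.} For each $k$, draw $L_k$ codewords from $p(u_k)$ and give each a uniform label in $\{1,\ldots,M_k\}$, all independently. Agent $k$ picks a codeword with probability proportional to $a_k$ and sends its label. Among the tuples of codewords with the received labels, the decoder picks one with probability proportional to $b_{\mc K}$ and outputs $\hat x(u_{\mc K})$.

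\textit{The analysis.} Let $P_n$ be the probability that the decoder picks the agents' codewords and $G$ holds. By symmetry,
\begin{equation*}
P_n=\E\Big[1_G\,\frac{b_{\mc K}}{b_{\mc K}+B}\prod_k\frac{L_ka_k}{a_k+A_k}\Big].
\end{equation*}
Here $G$, $a_k$ and $b_{\mc K}$ refer to the first codewords, while $A_k$ and $B$ are the total weights of their competitors at agent $k$ and at the decoder.

Condition on the source, the observations and the first codewords. Then $A_k$ has mean at most $L_k$. Grouping the competing tuples by the set $\mc S$ of positions at which they differ from the first tuple shows that $B$ has mean at most
\begin{equation*}
\bar B=\sum_{\mc S\ne\emptyset}b_{\mc S^c}\prod_{k\in\mc S}\frac{L_k}{M_k}.
\end{equation*}
Apply Jensen's inequality to the convex function $1/(t_0t_1\cdots t_K)$ of the denominators. The factor $\prod_ka_k$ changes the law of the first codewords into the i.i.d.\ law of the test channels. Under that law,
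\begin{equation*}
P_n\ge\E\Big[1_G\,(1+\bar B/b_{\mc K})^{-1}\prod_k(1+a_k/L_k)^{-1}\Big].
\end{equation*}
By the law of large numbers, $\frac1n\log(a_k/L_k)\to-\delta$ in probability. Likewise, the term of $\bar B/b_{\mc K}$ indexed by $\mc S$ has exponent tending to
\begin{equation*}
I(\dv Y_{\mc S};\dv U_{\mc S}|\dv U_{\mc S^c})-R(\mc S)-\textstyle\sum_{k\in\mc S}\delta<0 .
\end{equation*}
Hence $P_n\to1$.

On the event of failure the distortion is at most $2\rho(\dv X^n)+2c$, whose second moment is bounded in $n$. By the Cauchy-Schwarz inequality, this event contributes $o(1)$. For large $n$, the mean of $\rho(\dv X^n-\hat{\dv X}^n)$ is therefore at most $n_x+\epsilon$, and $\frac1n\log M_k\le R_k+\epsilon$. Fixing the codebooks, the labels and the random seeds of the agents and the decoder gives a deterministic code that does at least as well. \qed

\begin{thebibliography}{99}

\bibitem{O05} Y. Oohama, ``Rate-distortion theory for Gaussian multiterminal source coding systems with several side informations at the decoder,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~7, 2005.

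\bibitem{PTR04} V. Prabhakaran, D. Tse, and K. Ramchandran, ``Rate region of the quadratic Gaussian CEO problem,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2004.

\bibitem{EU14} E. Ekrem and S. Ulukus, ``An outer bound for the vector Gaussian CEO problem,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~11, 2014, arXiv:1202.0536.

\bibitem{WC14} J. Wang and J. Chen, ``Vector Gaussian multiterminal source coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~9, 2014.

\bibitem{XW16} Y. Xu and Q. Wang, ``Rate region of the vector Gaussian CEO problem with the trace distortion constraint,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~4, 2016, arXiv:1401.6258.

\bibitem{CW14} T. A. Courtade and T. Weissman, ``Multiterminal source coding under logarithmic loss,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~1, 2014.

\bibitem{UEZ18} Y. U\u{g}ur, I. Estella Aguerri, and A. Zaidi, ``Vector Gaussian CEO problem under logarithmic loss,'' in \emph{Proc. IEEE Inf. Theory Workshop}, 2018, arXiv:1902.09537.

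\bibitem{UEZ20} Y. U\u{g}ur, I. Estella Aguerri, and A. Zaidi, ``Vector Gaussian CEO problem under logarithmic loss and applications,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~7, 2020, arXiv:1811.03933.

\bibitem{ZXYC16} Y. Zhou, Y. Xu, W. Yu, and J. Chen, ``On the optimal fronthaul compression and decoding strategies for uplink cloud radio access networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~12, 2016, arXiv:1608.05768.

\bibitem{Z21} A. Zaidi, ``Rate-exponent region for a class of distributed hypothesis testing against conditional independence problems,'' arXiv:2107.05538, 2021.

\bibitem{S59} A. J. Stam, ``Some inequalities satisfied by the quantities of information of Fisher and Shannon,'' \emph{Inf. Control}, vol.~2, 1959.

\bibitem{G75} L. Gross, ``Logarithmic Sobolev inequalities,'' \emph{Amer. J. Math.}, vol.~97, 1975.

\bibitem{C02} D. Cordero-Erausquin, ``Some applications of mass transport to Gaussian-type inequalities,'' \emph{Arch. Ration. Mech. Anal.}, vol.~161, 2002.

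\bibitem{E79} S. Yu. Efroimovich, ``Information contained in a sequence of observations,'' \emph{Probl. Peredachi Inf.}, vol.~15, no.~3, 1979.

\bibitem{ALPC19} E. Aras, K.-Y. Lee, A. Pananjady, and T. A. Courtade, ``A family of Bayesian Cram\'er-Rao bounds, and consequences for log-concave priors,'' arXiv:1902.08582, 2019.

\bibitem{B78} T. Berger, ``Multiterminal source coding,'' in \emph{The Information Theory Approach to Communications}, CISM Courses and Lectures, vol.~229. Springer, 1978.

\bibitem{T78} S.-Y. Tung, ``Multiterminal source coding,'' Ph.D. dissertation, Cornell University, 1978.

\bibitem{YAG13} M. H. Yassaee, M. R. Aref, and A. Gohari, ``A technique for deriving one-shot achievability results in network information theory,'' arXiv:1303.0696, 2013.

\end{thebibliography}

\end{document}
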